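\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Intrinsic torsion of distributions of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
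\maketitle

\begin{abstract}
Conti proved that an integrable quaternionic contact structure has a canonical $K$-structure with constant intrinsic torsion. We determine exactly when this holds for distributions of rank $N$ and corank $m\geq3$ modelled on an arbitrary Clifford module. It fails only for $m=5$, for $m=7$ and $N>8$, and for $(m,N)=(6,8)$, $(9,32)$, $(11,64)$, $(15,128)$. Outside this list, an integrable distribution of corank at least four is flat.

We then drop integrability. For every seven-dimensional quaternionic contact structure we compute the $K$-intrinsic torsion, find its exact range and construct the canonical connection. For $m\geq5$ we prove that every distribution of Heisenberg type is real analytic and locally determined by a finite jet.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class}: 53C10, 53C26, 53C17, 58A30}
\renewcommand{\thefootnote}{\arabic{footnote}}

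A quaternionic contact (qc) structure, in the sense of Biquard \cite{Biquard}, is a distribution of corank three whose curvature forms make up a quaternionic triple. Conti \cite{Conti} studied these structures by reducing the structure group repeatedly, each time to the stabilizer of the intrinsic torsion. The process stops at a group $K$, and his main theorem states that the intrinsic torsion of the $K$-structure is constant, provided the structure is integrable. From this he obtained a canonical connection for each reduction of $K$ to its reductive part. Integrability is automatic above dimension seven. In dimension seven it is the condition of Duchemin \cite{Duchemin}, which a generic structure does not satisfy.

A quaternionic triple is a Clifford module with three generators. Allowing $m$ generators, one obtains the distributions whose symbol is one of Kaplan's algebras of Heisenberg type \cite{Kaplan}; they are among the extended Poincar\'e structures of Altomani and Santi \cite{AS}. Conti's reduction makes sense for all of them, and one may ask whether his theorem survives. The answer is known when the symbol is the nilradical of a parabolic subalgebra, because Kostant's theorem then applies \cite{Yamaguchi,CS}. For $m\geq5$ there are only two such symbols \cite{KS}. The other cases have been studied in the presence of a metric and a complement. Afeltra \cite{Afeltra} constructed a connection, assuming the existence of Reeb fields. Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV} studied totally geodesic Riemannian foliations with a parallel Clifford structure, using the classification of Moroianu and Semmelmann \cite{MS}.
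\smallskip

Our main result, Theorem~\ref{thm:main}, answers the question for every Clifford module with $m\geq3$, with no auxiliary metric or foliation. The intrinsic torsion of an integrable distribution is always constant, except for two infinite families of modules and four isolated ones, each of which carries a homogeneous counterexample. For $m\geq4$ we obtain a Darboux theorem: outside these exceptions, integrable distributions are flat. The proof treats $m\geq11$ by a norm estimate on the Bianchi identity, and smaller values of $m$ by splitting the module.

In the last part of the paper we remove the integrability hypothesis. For qc structures in dimension seven, we show that the $K$-intrinsic torsion consists of Duchemin's tensor $\tau$ and its exterior covariant derivative, and that it can take any value in a space of dimension $32$. Conti's connections extend to this setting (Theorem~\ref{thm:seven}, Proposition~\ref{prop:range} and Corollary~\ref{cor:metric}). Natural connections were already available here, from \cite{Duchemin} and from the theory of Weyl structures \cite{CS,Alt}; what we add is the formula for the intrinsic torsion and its range.

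Non-integrable distributions exist in every corank $m\geq4$. We show that for $m\geq5$ they are still very rigid: each one is analytic, and determined by a jet of fixed order (Theorem~\ref{thm:finite}). This is false for $m=4$, and for $m=3$, where the general structure depends on arbitrary functions \cite{MinchevSlovak}. We do not decide for which modules non-integrable distributions exist, and we do not compute the order of the jet.

\section{Clifford modules}
Throughout, $W=\R^m$ with $m\geq3$, and $V$ is a Euclidean space of dimension $N$ with skew-symmetric endomorphisms $J_1,\dots,J_m$ such that $J_sJ_t+J_tJ_s=-2\delta_{st}$. Repeated indices are summed. We set
\[\omega_s(x,y)=\langle J_sx,y\rangle,\qquad \omega=\omega_s\otimes w_s\in\Lambda^2V^*\otimes W,\]
and define $J_w$, $\omega_w$ by linearity in $w\in W$. The bracket $[x,y]=-\omega(x,y)$ makes $\lie n=V\oplus W$ a graded Lie algebra. We say that $x$ and $y$ \emph{commute} if $\omega(x,y)=0$. The letter $\mathfrak S$ denotes the cyclic sum over three vectors.

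Let $G_0$ be the group of graded automorphisms of $\lie n$. For $A\in\End V$ write $A\cdot\omega=\omega(A\cdot,\cdot)+\omega(\cdot,A\cdot)$. Then $A$ lies in the Lie algebra $\g_0$ if and only if $A\cdot\omega$ factors through $\omega$. Since $\det J_w=|w|^N$, the group $G_0$ acts conformally on $W$. Therefore
\[\g_0=\R\oplus\lie{spin}(m)\oplus\lie c,\qquad \lie c=\{C\mid J_sC+C^TJ_s=0\text{ for all }s\},\]
where $\lie{spin}(m)$ is spanned by the $J_sJ_t$, $s\neq t$. We identify the first two summands with $\lie{co}(W)$. The algebra $\A$ of endomorphisms commuting with $\lie{spin}(m)$ contains $\R\oplus\lie c$.

The complexification $V_\C$ has one or two isotypic components $S\otimes F$. Here $S$ is a spin or half-spin representation, and $\A$ acts on $F$. A vector $s\otimes f$ will be written $sf$ and called \emph{decomposable}. A \emph{block} is a $\lie{spin}(m)$-submodule of $V_\C$ on which the $\omega_s$ are nondegenerate.

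\begin{lemma}\label{lemma:basic}
\begin{enumerate}
\item[(i)] If $\xi\in W_\C$ is null and nonzero, then $L_\xi=\ker J_\xi=\operatorname{Im}J_\xi$ has dimension $N/2$, and $\omega|_{L_\xi}=\Omega\otimes\xi$ with $\Omega$ symplectic.
\item[(ii)] If $U$ is a block of dimension $d>4$ and $\zeta_s\in U^*$ satisfy $\zeta_s\wedge\omega_s=0$, then all the $\zeta_s$ vanish.
\item[(iii)] If $m\geq5$, $U\subset V_\C$ is a submodule and $X\in\Lambda^2U^*\otimes\A$ satisfies $\cyc X(x,y)z=0$ on $U$, then $X(x,y)z=0$ on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), $J_\xi^2=0$ and $J_\xi J_{\bar\xi}+J_{\bar\xi}J_\xi$ is a nonzero scalar; moreover $\omega_u(J_\xi x,J_\xi y)=2\langle\xi,u\rangle\langle J_\xi x,y\rangle$.

For (ii), regard $\omega_s$ as a map $A_s\colon U\to U^*$, so that $A_tA_s^{-1}+A_sA_t^{-1}=2\delta_{st}$. Contracting the equation with $A_s^{-1}$ gives $\frac d2\zeta_s-A_tA_s^{-1}\zeta_t=0$. This reads $(\frac d2-2)\zeta_s+A_sv=0$, where $v=A_t^{-1}\zeta_t$. Applying $A_s^{-1}$ and summing, we find $(\frac d2-2+m)v=0$. Hence $v=0$ and $\zeta_s=0$.

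For (iii), if $x,y,z$ are generic decomposable vectors, the sum $\A x+\A y+\A z$ is direct. So the three terms of the cyclic sum vanish separately.
\end{proof}

\section{Structure groups}
In this section we carry out the reduction of \cite{Conti} for an arbitrary Clifford module, and write down the Bianchi identity.

A distribution $\D$ has \emph{type} $V$ if locally there is a coframe $(\theta,\eta)$ with values in $V\oplus W$ such that $\D=\ker\eta$ and $d\eta=\omega(\theta)$ modulo $\eta$. It is \emph{flat} if locally one can arrange that $d\theta=0$ and $d\eta=\omega(\theta)$. The coframes of the first kind form a structure with group
\[B=G_0\ltimes\Hom(W,V),\]
and a reduction to $G_0$ is a complement of $\D$.

Write $\Lambda^{p,q}=\Lambda^pV^*\otimes\Lambda^qW^*$. The dilations in $G_0$ decompose the torsion $\Theta$ of a connection into parts of weight $0,1,2,3$, lying respectively in
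\[\Lambda^{2,0}\otimes W,\quad \Lambda^{2,0}\otimes V+\Lambda^{1,1}\otimes W,\quad \Lambda^{1,1}\otimes V+\Lambda^{0,2}\otimes W,\quad \Lambda^{0,2}\otimes V.\]
The first part is $\Theta_0=\omega$. The last two can be removed by changing the $B$-connection. Changing the connection and the complement alters the part of weight one by the Lie algebra coboundary $\partial$ of an arbitrary element of
\[V^*\otimes\g_0\oplus\Hom(W,V)\subset\lie n^*\otimes(\lie n\oplus\g_0).\]
The kernel of $\partial$ on this space is the first Tanaka prolongation $\g_1$. Thus the stabilizer in $B$ of the class $\Theta_0^B$ of $\Theta_0$ is the group $K$ generated by $G_0$ and the image of $\g_1$ in $\Hom(W,V)$.

\begin{definition}
We say that $\D$ is \emph{integrable} if its $B$-intrinsic torsion lies in the orbit of $\Theta_0^B$. Equivalently, there are locally a complement and a $G_0$-connection with no torsion of weight one. The frames at which the intrinsic torsion equals $\Theta_0^B$ then form the \emph{canonical $K$-structure}.
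\end{definition}

For qc structures these are Conti's definitions. By \cite[Corollary 1]{KS}, $\g_1=0$ and $K=G_0$ except when
\begin{equation}\label{eqn:parabolic}
m=3,\qquad m=4,\qquad (m,N)=(7,8),\qquad (m,N)=(8,16).
\end{equation}
In these cases the full prolongation is $\lie{sp}(p+1,q+1)$, $\lie{sl}(p+2,\h)$, $\lie f_{4(-20)}$ and $\lie e_{6(-26)}$ respectively.

Consider a $G_0$-connection with no torsion of weight one, and let $R$ be its curvature. For $x,y,z\in V$ and $w,w'\in W$, write
\[\Theta(w,x)=\beta_wx\in V,\qquad \Theta(w,w')=\alpha(w,w')+\mu(w,w')\in W\oplus V.\]
The first Bianchi identity gives
\begin{align}
R(x,y)w&=\alpha(\omega(x,y),w)+(\beta_w\cdot\omega)(x,y),\label{eqn:B1}\\
\cyc X(x,y)z&=0,\qquad\text{where } X(x,y)=R(x,y)-\beta_{\omega(x,y)}\in\End V.\label{eqn:B2}
\end{align}
We regard these as linear equations in $R\in\Lambda^2V^*\otimes\g_0$, $\beta$ and $\alpha$. A solution is \emph{trivial} if $X=0$. This forces $\beta\in W^*\otimes\g_0$, and every such $\beta$ extends to a trivial solution.

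If $\g_1=0$ and the $K$-intrinsic torsion is constant, then it is fixed by the dilations, and so $\beta\in W^*\otimes\g_0$.

\section{Examples}
We first give integrable distributions whose intrinsic torsion is not constant. Let $\lie l=\lie h\oplus W\oplus V$ be a simple Lie algebra such that $(\lie l,\lie h\oplus W)$ and $(\lie h\oplus W,\lie h)$ are symmetric pairs. On the homogeneous space associated to $(\lie l,\lie h)$, the subspace $V$ defines an invariant distribution. Its curvature forms are the products of $[w,x]$ and $y$ under the Killing form. The canonical connection has no torsion of weight one, and $\beta_wx=-[w,x]$.

\begin{example}\label{ex:symmetric}
Take $W$ to be the complement of $\lie{so}(m)$ in $\lie{so}(m+1)$ in the following table.
\[\begin{array}{c|c|l|l}
m&N&\lie l&\lie h\oplus W\\\hline
5&8k&\lie{su}(4+k)&\lie{so}(6)\oplus\lie u(k)\\
7&8(p+q)&\lie{so}(8+p,q)&\lie{so}(8)\oplus\lie{so}(p,q)\\
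9&32&\lie e_6&\lie{so}(10)\oplus\lie u(1)\\
11&64&\lie e_7&\lie{so}(12)\oplus\lie{sp}(1)\\
15&128&\lie e_8&\lie{so}(16)
\end{array}\]
In each case $V$ is a sum of half-spin representations of $\lie{so}(m+1)$, using triality in the second row. So $W$ acts by Clifford multiplication, up to a constant. Every symbol with the given $(m,N)$ arises in this way; for $m=7$, the integers $p,q$ are the multiplicities of the two irreducible Clifford modules. The $\beta_w$ span the vector representation of $\lie{so}(m)$, which does not occur in $\g_0$. Hence the intrinsic torsion is not constant, unless $(m,N)=(7,8)$. The compact spaces in this table are sphere bundles over the symmetric spaces of \cite{MS}; see \cite{BGRV}.
\end{example}

\begin{example}\label{ex:six}
Take $\lie l=\lie{sp}(2,1)$, $\lie h\oplus W=\lie{sp}(1,1)\oplus\lie{sp}(1)$ and $V=\h^2$. Let $W$ be spanned by the matrices $\left(\begin{smallmatrix}0&q\\\bar q&0\end{smallmatrix}\right)$ and the right multiplications $R_j,R_k$. On $V$ the Killing form is a multiple of $\langle\gamma\cdot,\cdot\rangle$, with $\gamma=\operatorname{diag}(1,-1)$. The operators $J_w=\gamma w$ satisfy the Clifford relations, so $(m,N)=(6,8)$. The product $J_1\cdots J_6=\pm\gamma R_i$ commutes with $\g_0$ and anticommutes with $R_j$. Thus $R_j\notin\g_0$, and the intrinsic torsion is not constant.
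\end{example}

The next two examples show that integrability is a real restriction in every corank $m\geq4$.

\begin{example}\label{ex:four}
For $m=4$ we can write $V=\h^p\oplus\h^p$ and $W=\h$, the two summands being the eigenspaces of $J_1J_2J_3J_4$. With quaternionic coordinates $x_a,y_a,w$ and $x_1=z_1+z_2j$, set
\[\eta=dw+y_a\,dx_a-\tfrac1{k+1}z_1^{k+1}dz_2,\qquad \theta_1=dy_1+z_1^kdz_2,\qquad\theta_a=dy_a\quad(a>1),\]
where $k\geq1$. Then $d\eta=\theta_a\wedge dx_a$, so $\ker\eta$ has type $V$. The form $d\theta_1=kz_1^{k-1}dz_1\wedge dz_2$ is a torsion component mapping $\Lambda^2$ of the first summand to the second. Coboundaries have no such component, because $\omega$ vanishes on each summand and $\g_0$ preserves both. So $\ker\eta$ is not integrable in any neighbourhood of the origin, although it has the same $k$-jet there as a flat distribution.
\end{example}

\begin{example}\label{ex:nilpotent}
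Let $m\geq5$, and let $U$ be a Clifford module with $\g_1=0$. Fix $u\neq0$ in $U$ and put $\phi(w)=J_wu$. The component of $\partial\phi$ in $\Lambda^{1,1}\otimes W$ is $\pm\langle J_sJ_tu,\cdot\rangle$, which has values in $\lie{co}(W)$. Hence $Z=\partial(\phi+A)$ lies in $\Lambda^2U^*\otimes U$ for some $A\in U^*\otimes\lie{co}(W)$. Since $\partial Z=0$, we have $\cyc\omega(Z(x,y),z)=0$. Since $\g_1=0$, we have $Z\notin\partial(U^*\otimes\lie c)$.

Let $V=U\oplus U$, with $J_s(x,y)=(J_sy,J_sx)$. Adding $(0,Z(x,x'))$ to the bracket of $(x,y)$ and $(x',y')$ preserves the Jacobi identity. We obtain a nilpotent Lie group with a left-invariant distribution of type $V$, whose torsion of weight one is $Z$ up to sign. This tensor is homogeneous of degree three for the automorphisms $(x,y)\mapsto(t^{-1}x,ty)$. The only coboundaries of that degree come from $U^*\otimes\lie c$. So the distribution is not integrable.
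\end{example}

\section{Large corank}
In this section we solve \eqref{eqn:B2} for $m\geq11$. The idea is that of an uncertainty principle: a tensor that is confined to a small subspace in one pair of indices is almost orthogonal to its cyclic permutations.

\begin{lemma}\label{lemma:large}
If $m\geq11$ and $(m,N)\neq(11,64),(15,128)$, every solution of \eqref{eqn:B2} has $X=0$.
\end{lemma}
\begin{proof}
Write $V=V_0\otimes\R^p$, where $V_0$ is an irreducible real Clifford module of dimension $n$ and $\lie{spin}(m)$ acts on the first factor. Then $\A=\A_0\otimes\End\R^p$; put $a=\dim\A_0$.

View $X$ as a tensor $X_{ijkl}$ in $\End V\otimes\End V$, and let $(\sigma X)_{ijkl}=X_{jkil}$. Equation \eqref{eqn:B2} says $X+\sigma X+\sigma^2X=0$, so
\begin{equation}\label{eqn:half}
\langle X,\sigma X\rangle=-\tfrac12|X|^2.
\end{equation}
Absorbing the $\g_0$-part of $\beta$ into $R$, we get an orthogonal decomposition $X=X_1+X_2+X_3$ with
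\[X_1\in\End V\otimes\lie a_1,\qquad X_2\in\End V\otimes\lie a_2,\qquad X_3\in\lie a_3\otimes\End V.\]
Here $\lie a_1=\lie{spin}(m)$, $\lie a_2=\A$ and $\lie a_3=\operatorname{Span}\{J_s\}$, with dimensions $d_1=\binom m2$, $d_2=ap^2$ and $d_3=m$.

An orthonormal basis $M_\mu$ of $\lie a_i$ satisfies
\[\sum M_\mu M_\mu^T=\sum M_\mu^TM_\mu=\frac{d_i}N\,\mathrm{Id}.\]
For $i=1,3$ this is clear from the bases $J_sJ_t/\sqrt N$ and $J_s/\sqrt N$, which we use below. For $i=2$, the two sums are symmetric and commute with the irreducible group generated by $\mathrm O(p)$ and the Clifford generators of $V_0$.

Expand $X_i$ in its basis $M_\mu$, with coefficients $y_\mu\in\End V$. Expand $X_j$ in its basis $M'_\nu$, with coefficients $y'_\nu$. We have
\[\langle A\otimes B,\sigma(A'\otimes B')\rangle=\tr(AA'BB'^T).\]
So $\langle X_i,\sigma X_j\rangle$ is a sum of traces of four factors, in which $y_\mu$ and $M_\mu$ occupy opposite positions. Group $y_\mu$ with $M'_\nu$, and $y'_\nu$ with $M_\mu$. The Cauchy--Schwarz inequality gives
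\begin{equation}\label{eqn:crude}
|\langle X_i,\sigma X_j\rangle|\leq\frac{\sqrt{d_id_j}}N|X_i||X_j|.
\end{equation}
We improve this in two cases.

First, $\sigma$ acts as a tensor product on $V_0^{\otimes4}\otimes(\R^p)^{\otimes4}$, and it is orthogonal on the second factor. The bound \eqref{eqn:crude} for $V_0$ holds for any two tensors of the given types, so it yields $|\langle X_2,\sigma X_2\rangle|\leq\frac an|X_2|^2$.

Secondly, if $i,j\in\{1,3\}$ then $M_\mu M'_\nu=\epsilon_{\mu\nu}M'_\nu M_\mu$ with $\epsilon_{\mu\nu}=\pm1$. These two factors are adjacent in the trace. Exchanging them turns $\langle X_i,\sigma X_j\rangle$ into $\sum\epsilon_{\mu\nu}\langle u_\mu,u'_\nu\rangle$, where $|u_\mu|=|y_\mu|/\sqrt N$ and $|u'_\nu|=|y'_\nu|/\sqrt N$. So in \eqref{eqn:crude} we can replace $\sqrt{d_id_j}$ by the operator norm of the matrix $\epsilon$.

The sign is $-1$ for two pairs with exactly one common index, for a pair and an index belonging to it, and for two distinct indices. Let $I$ be the incidence matrix of pairs and indices, and $\mathbf 1$ a matrix with all entries equal to one. The three matrices are then $\mathbf 1-2(II^T-2)$, $\mathbf 1-2I$ and $2-\mathbf 1$. As $I^TI=m-2+\mathbf 1$, their nonzero singular values are
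\[\tbinom m2-4(m-2),\ 2(m-4),\ 4;\qquad (m-4)\sqrt{\tfrac{m-1}2},\ 2\sqrt{m-2};\qquad m-2,\ 2.\]
For $m\geq11$ the first entry of each list is the largest. Let $e$ be the largest eigenvalue of
\[\begin{pmatrix}\binom m2-4(m-2)&(m-4)\sqrt{(m-1)/2}\\(m-4)\sqrt{(m-1)/2}&m-2\end{pmatrix},\]
and let $b=\binom{m+1}2$, so that $e\leq b$. With $u=|X_1+X_3|$ and $v=|X_2|$, we have proved
\[n\,|\langle X,\sigma X\rangle|\leq\frac ep\,u^2+2\sqrt{ab}\,uv+av^2.\]
By \eqref{eqn:half}, $X=0$ as soon as $n/2>a$ and
\begin{equation}\label{eqn:criterion}
\Bigl(\frac n2-\frac ep\Bigr)\Bigl(\frac n2-a\Bigr)>ab.
\end{equation}
The values of $n$ and $a$ come from the classification of Clifford algebras \cite{LM}. For $m\geq17$ we have $a\leq8$ and $n/2>b+8$, which implies \eqref{eqn:criterion}. The remaining cases are as follows.
\[\begin{array}{c|cccccc}
m&11&12&13&14&15&16\\\hline
n&64&128&128&128&128&256\\
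a&4&8&4&2&1&2\\
e\leq&31&39&48&58&69&81\\
p\geq&2&1&1&1&2&1\\
\text{left side of \eqref{eqn:criterion}}\geq&462&1400&960&372&1858&5922\\
ab&264&624&364&210&120&272
\end{array}\]
In each column the inequality holds.
\end{proof}

\section{Small corank}
For $m=6,8,9,10$ the estimate is too weak, and we use the structure of the module. Over $\C$ it is the following (see \cite{AS,LM}). In each case $\omega$ is the product of an invariant $W$-valued pairing of spinors, again denoted by $\omega$, and a pairing of the multiplicity spaces; $\lie c$ is the Lie algebra preserving the latter.
\begin{itemize}
\item For $m=6$ and $m=10$, $V_\C$ is the sum of two commuting blocks $S^\pm\otimes F_\pm$. The spaces $F_\pm$ are orthogonal for $m=6$ and symplectic for $m=10$.
\item For $m=8$, $V_\C=V_+\oplus V_-=S^+\otimes F\oplus S^-\otimes F^*$, and $\omega$ vanishes on each summand.
\item For $m=9$, $V_\C=S\otimes F$ with $F$ symplectic, and $\omega_s(t,t')=\langle\gamma_st,t'\rangle$ on $S=\C^{16}$, where the $\gamma_s$ are anticommuting real symmetric involutions.
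\end{itemize}

\begin{lemma}\label{lemma:small}
If $m\in\{6,8,9,10\}$ and $(m,N)\neq(6,8),(8,16),(9,32)$, every solution of \eqref{eqn:B1} and \eqref{eqn:B2} is trivial.
\end{lemma}
\begin{proof}
We complexify, and denote by $\rho$ the $\lie{co}(W)$-component of $R$. Choose commuting blocks $V_1,V_2$ as follows. For $m=6,10$, take the two blocks above. For $m=8$, take $V_i=S^+f_i\oplus S^-\phi_i$ with $\phi_i(f_j)=\delta_{ij}$. For $m=9$, take $V_i=S\otimes P_i$, where $P_1,P_2$ are orthogonal symplectic planes in $F$.

Let $\pi_i$ be the projection onto $V_i$ along the subspace commuting with it, and write $A^{(i)}=\pi_iA|_{V_i}$. If $A\in\g_0$, then $A^{(i)}$ lies in the algebra $\g_0(V_i)$ of the block and has the same action on $W$ as $A$.

\smallskip
\emph{Step 1: $X(x,x')^{(2)}=0$ for $x,x'\in V_1$.} Apply \eqref{eqn:B2} to $x,x'$ and a vector of $V_2$. It shows that the image of $X(x,x')^{(2)}$ lies in
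\[Y=\pi_2(\A x+\A x').\]
For $m=6,10$ this space is zero and we are done.

For $m=8,9$ and decomposable $x,x'$, we have $\dim Y\leq\frac18\dim V_2$. On the other hand, a nonzero element of $\g_0(V_2)$ has rank at least $\frac14\dim V_2$. Indeed, by Borel's fixed point theorem the minimum rank is attained by a central element or by a highest root vector of a simple factor, and for these the bound is clear. Hence $R(x,x')^{(2)}=0$ whenever $x,x'$ are decomposable and commute.

Such pairs span the kernel of $\omega$ in $\Lambda^2V_1$. For $m=8$ this is because the kernel in $S^+\otimes S^-$ is irreducible and contains the product of the highest weight vectors. For $m=9$, the pairs $sf,s'f$ span $\Lambda^2S\otimes S^2P_1$. The rest of $\Lambda^2V_1$ is $S^2S=\C\oplus W\oplus\Lambda^4W$. The last summand contains the square of a highest weight vector. The first is reached by $s=u+iv$, $s'=u-iv$, where $u,v$ are real unit vectors in opposite eigenspaces of $\gamma_9$; for these, $\omega(s,s')=0$ and $\langle s,s'\rangle=2$.

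Thus $X(x,x')^{(2)}$ depends only on $w=\omega(x,x')$. A real unit vector $w$ is obtained from the spinors $s$ and $w\cdot s$, where the dot is Clifford multiplication and $s$ is any real unit spinor (in $S^+$ if $m=8$). The corresponding spaces $Y$ have zero intersection, and Step 1 follows.

Consequently $\beta_w^{(2)}\in\g_0(V_2)$, and $\rho=\rho^1\circ\omega$ on $V_1$, where $\rho^1_w$ is the action of $\beta^{(2)}_w$ on $W$. The same holds with the indices exchanged.

\smallskip
\emph{Step 2: $\Delta=\rho^1-\rho^2$ is zero.} Taking $x,y\in V_1$ and $w=\omega(x,y)$ in \eqref{eqn:B1} gives $\Delta_ww=0$. Since $\Delta_w\in\lie{co}(W)$, it follows that $\Delta$ is a three-form. Projecting \eqref{eqn:B2} to $V_1$, we find
\begin{equation}\label{eqn:Delta}
\cyc\bigl(\Delta_{\omega(x,x')}x''+C(x,x')x''\bigr)=0,\qquad x,x',x''\in V_1,
\end{equation}
where $C$ takes values in the algebra $\lie c$ of $V_1$.

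Let $m=6$, so that $S^+=\C^4$, $W_\C=\Lambda^2\C^4$ and $\Lambda^3W_\C=S^2\C^4\oplus S^2(\C^4)^*$. Take the three vectors in $S^+f$, with $f$ a unit vector. As $C$ is skew-symmetric on $F_+$, the component of \eqref{eqn:Delta} along $f$ is $\cyc\Delta_{s\wedge s'}s''=0$. An element $q\in S^2\C^4$ acts by $\Delta_{s\wedge s'}s''=q(\mathrm{vol}(s,s',s'',\cdot))$, up to a constant, and this is invariant under cyclic permutations. So the component of $\Delta$ in $S^2\C^4$ vanishes. The same argument on $V_2$ disposes of the other component.

Let $m=8,9,10$, fix a null vector $\xi$ and put $L=L_\xi\cap V_1$. The element $\Delta_\xi$ annihilates $\xi$, so it acts on $L$ through $\lie{so}(\xi^\perp/\xi)$. If $x,x',x''\in L$, $\Omega(x,x')\neq0$ and $x''$ commutes with $x$ and $x'$, then \eqref{eqn:Delta} gives
\[\Delta_\xi x''\in\A x+\A x'+\A x''.\]
For $m=8$, $L=\C^4\oplus(\C^4)^*$ with the natural symplectic form. Take $x''=t$ and $x=s$ independent in $\C^4$, and $x'$ a covector vanishing on $t$ but not on $s$. For $m=9,10$, $L$ is the tensor product of an orthogonal space $\C^8$ and a symplectic space. Take $x''=tf$, $x=sf$ and $x'=sf'$, with $s$ a unit vector orthogonal to $t$. In both cases $\Delta_\xi t\in\operatorname{Span}\{s,t\}$. Letting $s$ vary, we see that $\Delta_\xi$ acts as a scalar on $\C^4$, respectively $\C^8$. These representations of $\lie{so}(\xi^\perp/\xi)$ are faithful and traceless. Hence $\Delta$ vanishes on every null three-plane, and $\Delta=0$.

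\smallskip
\emph{Step 3: $\rho=\rho^1\circ\omega$ on the whole of $V_\C$.} Let $m=6,10$. The $V_2$-component of \eqref{eqn:B2} on $V_1$ reads $\omega_s\wedge\pi_2\beta_s=0$. By Lemma~\ref{lemma:basic}(ii), $\beta_w$ preserves $V_1$; this is where $(6,8)$ is excluded. Likewise it preserves $V_2$. Then \eqref{eqn:B1} gives $\rho(V_1,V_2)=0$.

Let $m=9$. Symplectic planes are dense among planes, so by Step 1 the value $\rho(sf,s'f')$ is a bilinear function of $\omega(s,s')$ and $f\wedge f'$. By Step 2 this function vanishes on the difference of the normalized bivectors of $P_1$ and $P_2$. These differences span the irreducible module $\Lambda^2_0F$, and the claim follows.

Let $m=8$. The same argument, with $\lie{sl}(F)$ in place of $\Lambda^2_0F$, proves the claim on $V_+\times V_-$. By symmetry, it remains to show that $\rho$ vanishes on $V_+\times V_+$. Step 1 gives $\rho(sf,s'f)=0$. So, for fixed $f,f'$, the $\lie{spin}(8)$-component $r(s,s')$ of $\rho(sf,s'f')$ is symmetric in $s,s'$. Choose $\phi\neq0$ with $\phi(f)=0$. The $V_-$-component of \eqref{eqn:B2} gives
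\begin{equation}\label{eqn:kill}
R(sf,s'f')(t\phi)=0\qquad\text{whenever }\omega(s',t)=0;
\end{equation}
in particular $r(s,s')t\in\C t$.

By triality $\lie{spin}(8)=\Lambda^2S^-=\Lambda^2S^+$, and a null plane $t\wedge t'$ in $S^-$ corresponds to a null plane $\Pi$ in $S^+$. A check on weight vectors shows that $\Pi^\perp=\ker\omega(\cdot,t)+\ker\omega(\cdot,t')$. Therefore $r(s,s')\in\Lambda^2S^+$ is orthogonal to every null plane in $(s')^\perp$. For $s'$ non-null, hence for all $s'$, this gives $s'\wedge r(s,s')=0$. The expression $s''\wedge r(s,s')$ is then symmetric in $s,s'$ and skew-symmetric in $s',s''$, so $r=0$.

Now $R$ takes values in $\C\oplus\lie c$ on $V_+\times V_+$. By Lemma~\ref{lemma:basic}(iii) these values act trivially on $V_+$, and so they act as scalars on $V_-$. The scalars vanish by \eqref{eqn:kill}, since null spinors $s'$ span $S^+$.

\smallskip
To conclude, subtract a trivial solution so that $\rho^1=0$ and $\rho=0$. Then \eqref{eqn:B1} shows that $\beta_w\in\g_0$, and by Step 1 its action on $W$ is $\rho^1_w=0$. Thus $X$ takes values in $\lie c$, and $X=0$ by Lemma~\ref{lemma:basic}(iii).
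\end{proof}

\section{$K$-intrinsic torsion}
We can now prove the main result. For qc structures it is \cite[Theorem 27]{Conti}.

\begin{theorem}\label{thm:main}
Let $V$ be a Clifford module of dimension $N$ with $m\geq3$ generators. The following are equivalent:
\begin{enumerate}
\item the canonical $K$-structure of every integrable distribution of type $V$ has constant intrinsic torsion;
\item $m\neq5$; if $m=7$ then $N=8$; and $(m,N)$ is none of
\[(6,8),\qquad(9,32),\qquad(11,64),\qquad(15,128).\]
\end{enumerate}
If these conditions hold and $m\geq4$, every integrable distribution of type $V$ is flat.
\end{theorem}
\begin{proof}
Examples~\ref{ex:symmetric} and~\ref{ex:six} show that (1) implies (2). Assume (2), and let $\D$ be integrable.

The cases \eqref{eqn:parabolic} follow from known results. There $\D$ determines a regular normal parabolic geometry, and integrability means that its harmonic curvature has no part of weight one. By Kostant's theorem \cite[Proposition 5.5]{Yamaguchi}, for $m\geq4$ there is no harmonic curvature of higher weight, so the geometry is flat. For $m=3$ the geometry is torsion-free \cite[\S4.3.3]{CS}. In either case, any local section of the Cartan bundle gives a coframe in the $K$-structure and a $K$-connection with torsion $\Theta_0$. So the intrinsic torsion is constant.

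In all other cases $\g_1=0$, and Lemma~\ref{lemma:large} or Lemma~\ref{lemma:small} applies. Take a local $G_0$-connection with no torsion of weight one. Then $\beta\in W^*\otimes\g_0$, and after modifying the connection along $W$ we can assume $\beta=0$. Now $X=0$ says that $R$ vanishes on $\Lambda^2V$, and \eqref{eqn:B1} gives $\alpha=0$. The $V$-component of the Bianchi identity for $x,y,w$ becomes
\[R(w,x)y-R(w,y)x=\mu(\omega(x,y),w).\]
For fixed $w$, this says that $R(w,\cdot)$ and $\pm\mu(\cdot,w)$ form a cochain of weight one whose coboundary has no component in $\Lambda^{2,0}\otimes V$. The coboundary is closed, so its other component $\zeta_{st}\wedge\eta^t\otimes w_s$ satisfies $\zeta_{st}\wedge\omega_t=0$. It vanishes by Lemma~\ref{lemma:basic}(ii). The cochain therefore lies in $\g_1=0$.

The torsion is now $\Theta_0$, and the Bianchi identity for $w,w',x$ gives $R(w,w')=0$. The connection is flat, and a parallel coframe satisfies $d\theta=0$, $d\eta=\omega(\theta)$. Since $\Theta_0$ is fixed by $K=G_0$, the intrinsic torsion is constant.
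\end{proof}

\section{Dimension seven}
In this section we consider arbitrary qc structures with $(m,N)=(3,4)$; for $N>4$ all qc structures are integrable \cite{Conti}. We assume $J_1J_2=J_3$, and use the metric to identify one-forms on $V$ with vectors and two-forms with skew-symmetric endomorphisms. The $\omega_i$ span $\Lambda^2_+$, and $\lie c=\Lambda^2_-$. A superscript $\pm$ denotes the self-dual or anti-self-dual part of the restriction of a two-form to $\D$. As in \cite{Conti}, $E$ and $H$ are the two spin representations of $\lie{so}(4)$, with $\Lambda^2_+=S^2H$.

Here $K=G_0\ltimes V$, where $v\in V$ corresponds to the map $w\mapsto J_wv$. Even without integrability there is a canonical $K$-structure \cite[Corollary 23]{Conti}. It consists of the coframes for which some $G_0$-connection has torsion of weight one equal to $\tau_{ij}\wedge\eta^j\otimes w_i$, with $\tau$ in
\[ES^5H=\{\tau_{ij}=\tau_{ji}\in V^*\mid J_j\tau_{ij}=0\}.\]
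The last condition is equivalent to $\tau_{ij}\wedge\omega_j=0$, and implies $\tau_{ii}=0$. The tensor $\tau$ is Duchemin's obstruction to integrability. Given the complement, the connection is unique along $\D$, because $\partial$ is injective on $V^*\otimes\g_0$.

We write a $K$-connection as $(\phi,\pi)$, where $\phi=\lambda+\phi_++\phi_-$ has values in $\R\oplus\Lambda^2_+\oplus\Lambda^2_-$ and $\pi$ has values in $V$. Let $\phi_{ij}$ be the action of $\phi$ on $W$; its symmetric part is $2\lambda\delta_{ij}$. The torsion has components
\[\Theta^V=d\theta+\phi\wedge\theta+J_j\pi\wedge\eta^j,\qquad\Theta^i=d\eta^i+\phi_{ij}\wedge\eta^j,\]
and the trace of the curvature is $10\,d\lambda$. We denote by $D$ the exterior covariant derivative of $\phi$, and set $(D\tau_{ij})^+=t_{ijk}\omega_k$.

\begin{theorem}\label{thm:seven}
Every $G_0$-reduction of the $K$-structure of a seven-dimensional qc manifold has a unique $K$-connection such that $(d\lambda)^+=0$ and
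\[\Theta^i=\omega_i+\tau_{ij}\wedge\eta^j,\qquad\Theta^V=\eta^j\wedge(b_{jk}+\sigma_{jk})J_k\theta,\]
where $b$ and $\sigma$ are traceless symmetric matrices with entries in $\R$ and $\Lambda^2_-$ respectively. Moreover
\begin{equation}\label{eqn:bsigma}
b_{ij}=\tfrac13\epsilon_{jkl}\,t_{ikl},\qquad\sigma_{ij}=\tfrac12(D\tau_{ij})^-.
\end{equation}
\end{theorem}
For $\tau=0$ this is the qc connection of \cite[Theorem 31]{Conti}.
\begin{proof}
The restriction of $\phi$ to $\D$ is already determined. Adding $l_j\eta^j$ to $\lambda$ adds $l_j\omega_j$ to $(d\lambda)^+$, so the first condition determines $\lambda$. The map $W^*\otimes\lie{so}(W)\to\Lambda^{0,2}\otimes W$ is bijective, so the condition on $\Theta^i$ determines $\phi_+$.

The $(1,1)$ part of $\Theta^V$ is $\eta^j\wedge\beta_j\theta$, where
\[\beta_j=b_j+\sigma_j+(b_{jk}+\sigma_{jk})J_k,\qquad b_j,b_{jk}\in\R,\quad\sigma_j,\sigma_{jk}\in\Lambda^2_-.\]
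Write $\pi^{1,0}=\chi\theta$ and $\chi=c+c_kJ_k$, with $c,c_k\in\R\oplus\Lambda^2_-$. The contribution of $\chi$ to $\beta_j$ is
\[-J_j\chi=c_j-(c\,\delta_{jl}+\epsilon_{jkl}c_k)J_l.\]
So there is a unique $\chi$ that makes $b_{jk}$ and $\sigma_{jk}$ symmetric and traceless, and then a unique $\phi_-$ that makes $\sigma_j=0$.

Next, $\pi^{0,1}=\pi_k\eta^k$ contributes $J_j\pi_k-J_k\pi_j$ to the $(0,2)$ part of $\Theta^V$. If all these vanish, then $\pi_k=-J_jJ_k\pi_j$ for $j\neq k$ (no sum), and going around the three indices gives $\pi_1=-\pi_1$. So this map between spaces of dimension twelve is bijective, and a unique $\pi^{0,1}$ removes the $(0,2)$ part.

It remains to prove \eqref{eqn:bsigma} and $b_j=0$. Let $\Phi$ be the curvature of $\phi$. The $(2,1)$ part of the derivative of the equation for $\Theta^i$ gives, on $\D$,
\begin{equation}\label{eqn:Phi}
\Phi_{ij}=(\beta_j+J_j\chi)\cdot\omega_i+D\tau_{ij}-\tau_{ik}\wedge\tau_{kj}.
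\end{equation}
Since $A\cdot\omega_i=J_iA+A^TJ_i$, we have
\[\beta_j\cdot\omega_i=2b_j\omega_i+2b_{jk}\epsilon_{ikl}\omega_l-2\sigma_{ij},\qquad(J_j\chi)\cdot\omega_i=J_iJ_j\chi-\chi^TJ_jJ_i.\]
Take the traceless symmetric part of \eqref{eqn:Phi} in $i,j$. The terms in $\Phi$, $\chi$ and $\tau\wedge\tau$ drop out. We obtain the formula for $\sigma$, together with
\[-t_{ijl}=b_j\delta_{il}+b_i\delta_{jl}-\tfrac23\delta_{ij}b_l+b_{jk}\epsilon_{ikl}+b_{ik}\epsilon_{jkl}.\]
The $(4,0)$ part of $D(\tau_{ij}\wedge\omega_j)=0$ gives $t_{ijj}=0$, that is, $\frac{10}3b_i=0$. Contracting with $\epsilon_{pjl}$ then gives $\epsilon_{pjl}t_{ijl}=3b_{ip}$.
\end{proof}

Thus the $K$-intrinsic torsion is represented by $\Theta_0$ and the triple
\[(\tau,b,\sigma)\in ES^5H\oplus S^4H\oplus S^2ES^4H.\]
This space has dimension $12+5+15$, and it cannot be replaced by a smaller one.

\begin{proposition}\label{prop:range}
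Every triple $(\tau,b,\sigma)$ occurs at some frame of some qc manifold. Replacing $\theta$ with $\theta+\eta^kJ_kv$ replaces $\sigma_{ij}$ with $\sigma_{ij}+(v\wedge\tau_{ij})^-$. Where $\tau\neq0$, the intrinsic torsion determines a compatible metric and a complement of $\D$.
\end{proposition}
\begin{proof}
Under the change of coframe, $\omega_i$ changes by $\eta^k\wedge J_iJ_kv$ in weight one. So $\phi_{ik}|_\D$ changes by $-J_iJ_kv=\delta_{ik}v-\epsilon_{ikl}J_lv$. The restriction of $\tau$ to $\D$ does not change, so neither does $(d\tau)^-$. Therefore $(D\tau_{ij})^-$ changes by
\[(\epsilon_{ikl}\tau_{kj}\wedge J_lv+\epsilon_{jkl}\tau_{ki}\wedge J_lv)^-=2(v\wedge\tau_{ij})^-.\]
Here we used $(\zeta\wedge J_lv)^-=-(J_l\zeta\wedge v)^-$, and the identity $\epsilon_{ikl}J_l\tau_{kj}=\tau_{ij}$, which follows from $J_iJ_k\tau_{kj}=0$.

If $v\neq0$ and $v\wedge\tau_{ij}=0$ for all $i,j$, then $\tau_{ij}=c_{ij}v$ and $c_{ij}J_jv=0$, so $\tau=0$. The two halves of a decomposable two-form have equal norms. Hence
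\begin{equation}\label{eqn:nonzero}
(v\wedge\tau)^\pm\neq0\qquad\text{whenever }v\neq0,\ \tau\neq0.
\end{equation}
So where $\tau\neq0$, the condition $|\tau|=1$ fixes the metric, and there is a unique complement that minimizes $|\sigma|$.

For the first claim, let $q=q_1+q_2$ be a map from $V$ to traceless symmetric matrices, with $q_j$ a homogeneous polynomial of degree $j$. The Laplacian is surjective on polynomials, so there are closed polynomial two-forms $q_{ij}\omega_j+\rho_i$, depending linearly on $q$, with $\rho_i$ anti-self-dual and of the same degrees. On $V\times W$ take $\eta^i=dw^i+a_i$, where $da_i=\omega_i+q_{ij}\omega_j+\rho_i$. This is qc near the origin, since in dimension seven the condition is open \cite{Duchemin}.

To first order in $q$, the form $\eta'=(1-q)\eta$ satisfies $d\eta'=\omega+\rho-dq\wedge\eta'$, and $\rho$ is absorbed by a change of $\theta$. So to first order $\tau=-\Pi(dq)$, where $\Pi$ is the projection onto $ES^5H$. By homogeneity under dilations, at the origin we have exactly $\tau=-\Pi(dq_1)$, while $D\tau|_\D$ is the sum of $-d\Pi(dq_2)$ and a function of $q_1$. Thus $\tau$ is arbitrary.

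Take $q_2=\frac12v^2c$, with $v\in V^*$ and $\Pi(v\otimes c)\neq0$. Then $d\Pi(dq_2)=v\wedge\Pi(v\otimes c)$. By \eqref{eqn:nonzero}, the equivariant map $q_2\mapsto(b,\sigma)$ has two nonzero components. Their targets are inequivalent and irreducible, so the map is onto.
\end{proof}

\begin{remark}
It follows that $ES^5H$ is not a $K$-submodule of the space of intrinsic torsions, so the direct sum in \cite[Lemma 25]{Conti} is only $G_0$-invariant in dimension seven. This does not affect the results of that paper on integrable structures.
\end{remark}

The metric connection of \cite[Theorem 40]{Conti} also extends.

\begin{corollary}\label{cor:metric}
For each compatible metric on a seven-dimensional qc manifold, there is a unique $G_0$-reduction of the $K$-structure on which $\phi$ is an $\mathrm{SO}(4)$-connection. For this reduction $\chi$ is symmetric. The curvature of $\phi$ is determined by its torsion and the covariant derivative of its torsion, up to a component in $S^4E$.
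\end{corollary}
\begin{proof}
Work with orthonormal frames. A change of complement by $v$ adds $v/2$ to $\lambda|_\D$, so there is exactly one complement with $\lambda|_\D=0$. Then $\lambda=0$ by uniqueness, and the trace of \eqref{eqn:Phi} gives $\chi=\chi^T$.

The Bianchi identity determines the curvature up to a Riemannian curvature tensor $R\in S^2\lie{so}(4)$ on $V\oplus W$. Such a tensor satisfies $R(x,y)w=0$. Since $\Lambda^2V$ projects onto $\lie{so}(4)$, it lies in $S^2\Lambda^2_-$, hence in $S^4E$.
\end{proof}

\section{Finite determinacy}
In this section $m\geq5$, and no integrability is assumed. The key point is a vanishing theorem on the quadric of null directions, which for $m=3$ is the fibre of Biquard's twistor space.

\begin{lemma}\label{lemma:bott}
Let $k\geq5$, and let $h_1,\dots,h_m$ be one-forms on $V$ whose coefficients are homogeneous polynomials of degree $k+1$. Suppose that
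\[dh_s=c_{st}\omega_t+A\cdot\omega_s\]
for polynomial maps $c$ and $A$. Then $h_s=df_s+v\hook\omega_s$ for some polynomials $f_s$ and some polynomial vector field $v$.
\end{lemma}
\begin{proof}
The spaces $L_\xi$ form a homogeneous bundle $L$ on the quadric of null lines in $W_\C$. The bundle $S^j(V_\C/L)^*\otimes\mathcal O(d)$ is a sum of irreducible homogeneous bundles. Their highest weights $(\lambda_1,\lambda_2,\dots)$ have $\lambda_1=d-j/2$, in the convention where $\mathcal O(1)$ has weight $(1,0,\dots)$.

By Bott's theorem \cite{Bott}, $H^0$ vanishes unless $\lambda$ is dominant, and $H^1$ vanishes unless $(\lambda_2-1,\lambda_1+1,\lambda_3,\dots)$ is dominant. For $m\geq5$, the first two coordinates of a dominant weight are nonnegative. Hence
\begin{equation}\label{eqn:bott}
H^0\bigl(S^j(V_\C/L)^*(2)\bigr)=0=H^1\bigl(S^j(V_\C/L)^*(1)\bigr),\qquad j\geq5.
\end{equation}

Restrict $h_\xi=\xi_sh_s$ to the affine subspaces parallel to $L_\xi$. By Lemma~\ref{lemma:basic}(i), its differential there is $c_{\xi\xi}\Omega$. This form is closed and $\dim L_\xi\geq4$, so $c_{\xi\xi}$ is constant along $L_\xi$. It is then a section of $S^k(V_\C/L)^*(2)$, and it vanishes by \eqref{eqn:bott}.

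Thus $h_\xi$ is closed along $L_\xi$. By the polynomial Poincar\'e lemma, it is a section of the quotient of $S^{k+2}V_\C^*\otimes\mathcal O(1)$ by $S^{k+2}(V_\C/L)^*(1)$. By \eqref{eqn:bott} it lifts to a section $\xi_sf_s$.

Now $u_\xi=h_\xi-\xi_sdf_s$ vanishes on $L_\xi$, that is, $J_\xi u_\xi=0$ for all null $\xi$. So $J_\xi u_\xi=-\langle\xi,\xi\rangle v$ for some $v$ independent of $\xi$, and $u_\xi=J_\xi v$. It remains to take real parts.
\end{proof}

Assume now $\g_1=0$, and set $\g=\lie n\oplus\g_0$ and $C^q=\Lambda^q\lie n^*\otimes\g$. Then $H^1(\lie n,\g)$ vanishes in nonnegative weights. Let $\mathcal N$ be the orthogonal complement of $\partial C^1$ in the positive weight part of $C^2$. It is invariant, because $G_0$ is closed under transposition. By \cite{Morimoto,Cap}, every distribution of type $V$ has a canonical Cartan connection $\varpi$ with values in $\g$, on a principal $G_0$-bundle $P$, whose curvature function $\kappa$ takes values in $\mathcal N$.

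Let $X_a=\varpi^{-1}(a)$. The Bianchi identity states that $d_0\kappa$ is quadratic in $\kappa$, where $d_0$ is the sum of $\partial$ and the skew-symmetrized derivative along the $X_a$, $a\in\lie n$. Let $\mathcal M$ be the graded $U(\lie n)$-module generated by the components of $\kappa$, subject to the linear relations $d_0\kappa=0$.

\begin{lemma}\label{lemma:module}
The module $\mathcal M$ has finite dimension.
\end{lemma}
\begin{proof}
The graded dual of $\mathcal M/W\mathcal M$ is the space of polynomial maps $\kappa\colon V\to\mathcal N$ with $d_0\kappa=0$. Here $d_0=d+\partial$, where $d$ is the exterior derivative on $V$. Suppose that $\kappa$ is homogeneous of large total weight $k$, counting the polynomial degree. We claim that $\kappa=0$.

In large weight, $d$ is exact on polynomial cochains. Order cochains lexicographically by their degree in $\g$ and their number of factors $W^*$. Then $d$ preserves this pair and $\partial$ lowers it, so $d_0$ is exact too. Write $\kappa=d_0a$ and $a=a_{-1}+a_0+\cdots$, where $a_j$ takes values in the part of $C^1$ of weight $j$.

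As $\kappa$ has no part of weight zero, $da_{-1}+\partial a_0=0$. Since $a_{-1}\in V^*\otimes W$ and $a_0\in\End V\oplus\End W$, this is the hypothesis of Lemma~\ref{lemma:bott}. So we can remove $a_{-1}$ by subtracting from $a$ the differential of an $\lie n$-valued polynomial.

Now let $a_j$, $j\geq0$, be the lowest remaining term. Then $\partial a_j$ takes values in $\mathcal N\cap\partial C^1=0$. By the vanishing of $H^1$, we can remove $a_j$ by subtracting the differential of a $\g$-valued polynomial. After finitely many steps $a=0$, which proves the claim.

Thus $\mathcal M/W\mathcal M$ has finite dimension, and $\mathcal M$ is finitely generated over the central subalgebra $S(W)$. Its complexified fibre over $\zeta\in W_\C^*$ is a finite-dimensional representation of $\lie n$, on which each $w\in W$ acts as the scalar $\zeta(w)$. As $W=[V,V]$, taking traces shows that the fibre is zero unless $\zeta=0$. A finitely generated module supported at the origin has finite dimension.
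\end{proof}

\begin{theorem}\label{thm:finite}
Let $m\geq5$. Every smooth distribution of type $V$ is real analytic in suitable local coordinates. There is an integer $r$, depending only on $V$, such that two germs of distributions of type $V$ with the same $r$-jet are diffeomorphic.
\end{theorem}
\begin{proof}
For $(m,N)=(7,8),(8,16)$ there is no harmonic curvature of positive weight, and every distribution is flat \cite{Yamaguchi}. So we can assume $\g_1=0$.Call \emph{invariants} the components of $\kappa$ and their iterated derivatives along the $X_a$, $a\in\lie n$. A derivative along $V$ raises the weight by one, and a derivative along $W$ by two. The fields $X_a$ with $a\in\g_0$ act linearly on the invariants of each weight. We have
\[[X_a,X_b]=X_{[a,b]}-X_{\kappa(a,b)},\]
and $d_0\kappa$ is quadratic in $\kappa$. So every relation of weight $k$ in $\mathcal M$ holds among the invariants up to a universal polynomial in invariants of lower weight. By Lemma~\ref{lemma:module} and induction, all invariants are universal polynomials in finitely many of them.

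Collect these, together with the components of $\kappa$, into a map $f\colon P\to\R^l$. Then
\[X_af=F_a(f),\qquad d\varpi=c(f)(\varpi,\varpi),\]
with $F_a$ and $c$ universal polynomials. Fix $u\in P$, and pull back by the map $(t,a)\mapsto\exp(tX_a)u$. Then $\varpi=a\,dt+\bar\varpi$, and
\[\partial_tf=F_a(f),\qquad\partial_t\bar\varpi=da+c(f)(a,\bar\varpi),\qquad f|_{t=0}=f(u),\quad\bar\varpi|_{t=0}=0,\]
where $c(f)$ is evaluated as a skew-symmetric bilinear map. These are ordinary differential equations with polynomial coefficients. So in exponential coordinates $\varpi$ is analytic, and it depends only on $f(u)$.

The restriction of these coordinates to $a\in\lie n$ gives coordinates on the base, in which $\D$ is the kernel of the $W$-component of $\varpi$. Finally, $f(u)$ is computed from a jet of $\D$ whose order depends only on $V$.
\end{proof}

Example~\ref{ex:four} shows that finite determinacy fails for every module with $m=4$. For $m\geq5$, the germs allowed by the theorem include those of Examples~\ref{ex:symmetric}, \ref{ex:six} and~\ref{ex:nilpotent}; their full classification remains open.

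\end{document}
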